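# Total variation distance and the equivalence–singularity dichotomy for noisy linear images of independent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the common law of independent variables can be recognised from a linear image of them, observed with or without Gaussian noise. For two laws which differ in some even cumulant, and under a moment condition and a mild smoothing condition, we determine the total variation distance between the observations up to constants. The formula holds for every linear map, and its constants do not depend on any dimension. It yields a dimension-free Edgeworth expansion and a necessary and sufficient condition for the equivalence of two linear processes with different innovation laws. As examples, we characterise the designs for which the whole least squares estimator is nearly Gaussian, and find the noise level at which a random walk becomes indistinguishable from Brownian motion.

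## 1 Introduction

We consider a $k$-dimensional random vector defined by
$$Y=BX+G, \tag{1}$$
where $B$ is a deterministic $k\times n$ matrix, $X=(X_1,\dots,X_n)^T$ has i.i.d. components, and $G\sim N(0,\Sigma_0)$ is independent of $X$. The noise may be degenerate or absent. Without loss of generality $\Omega:=BB^T+\Sigma_0$ is invertible. We write $\mu$ and $\mu'$ for the laws of $Y$ when $X_1$ has law $\nu$ and $\nu'$ respectively.

The problem is to determine $d_{TV}(\mu,\mu')$ for an arbitrary pair $(B,\Sigma_0)$. Our answer takes the form
$$d_{TV}(\mu,\mu')\asymp\min\{1,\Delta\},\qquad \Delta^2=\sum_{q=1}^{m}\big(\kappa_q(\nu')-\kappa_q(\nu)\big)^2\sum_{i,j=1}^nP_{ij}^q, \tag{2}$$
where $P=B^T\Omega^{-1}B$, $\kappa_q$ is the $q$-th cumulant, and $m$ is an even order at which the cumulants of $\nu$ and $\nu'$ differ. The constants do not depend on $k$, $n$, $B$ or $\Sigma_0$.

Model (1) contains least squares estimators, random effects models, marginals of product measures and linear processes with measurement errors. When $\nu$ is Gaussian, the problem asks for the exact accuracy of the central limit theorem over all Borel sets. In general, it asks how much of the innovation law survives averaging and noise.

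Several special cases are classical. Product measures are treated by Kakutani [14], and Gaussian laws by Feldman [10] and Hájek [11]. For normalised sums in a fixed dimension, Prohorov [17] characterised convergence in total variation, Sirazhdinov and Mamatov [20] found its rate, and Bally and Caramellino [3] gave full expansions.

For growing $k$, the closest result that we know is due to Bubeck and Ganguly [4], who extend [1]. They take $G=0$, $BB^T=I$, $\nu=N(0,1)$ and a standardised $\nu'$ with a spectral gap and finite entropy. They bound the relative entropy by a constant times
$$k\Big(\max_jP_{jj}+n\max_{i\ne j}P_{ij}^2\Big),$$
which can tend to zero only if $k=o(n^{1/2})$. Reeves [18] treats Gaussian random matrices $B$, and [7] gives entropic bounds for sums of i.i.d. vectors. Ling [15] proves a Berry–Esseen inequality over convex sets with an absolute constant. In our model without noise it gives $C\sum_jP_{jj}^{3/2}$, which is of order at least $k^{3/2}n^{-1/2}$. Zhilova [21, 22] exploits Gaussian components in replacement arguments, including for total variation after Gaussian convolution. Carpentier, Duval and Mariucci [5] compare independent increments of a Lévy process with Gaussian ones. Fan, Shen, Wang and Wu [9] estimate $\nu$ in (1) by a method of moments and prove a matching lower bound on the sample complexity. To our knowledge, the order of $d_{TV}(\mu,\mu')$ for a general matrix has remained undetermined, even for Gaussian $\nu$.

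Our contribution is the two-sided estimate (2), in which neither law needs to be Gaussian and the noise may vanish. For Gaussian $\nu$ we also identify the leading term. The estimate then gives an equivalence–singularity dichotomy for infinite linear images, with an explicit criterion.

There are two obstacles. A replacement argument adds up the errors of the $n$ coordinates, whereas $\Delta$ reflects their cancellation. Also, one cannot move all cumulants linearly from $\nu$ to $\nu'$, because cumulant sequences do not form a convex set. We therefore represent $Y$ as a Gaussian vector with a sparse set of non-Gaussian coordinates, each of which borrows variance from the others. In this representation linear interpolation becomes possible.

As an illustration, let a random walk of $n$ steps be observed with independent $N(0,\tau^2)$ errors, where $1\le\tau\le n$. Its distance from Brownian motion observed in the same way has order
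$$\min\{1,\sqrt{n/\tau^3}\}\ \text{ for steps }\pm1,\qquad \min\{1,\sqrt{n}/\tau\}\ \text{ for standardised Poisson steps.}$$

Section 2 fixes the notation and assumptions, Section 3 states the results, and Section 4 gives examples. Section 5 concludes, and all proofs are in Section 6.

## 2 Leverages, notations and assumptions

### 2.1 Leverages

Multiplying $Y$ by $\Omega^{-1/2}$ does not change the distance. Hence we assume from now on that
$$Y=\sum_{j=1}^nX_ja_j+\Sigma^{1/2}Z,\qquad \Sigma+\sum_{j=1}^na_ja_j^T=I, \tag{3}$$
where $Z\sim N(0,I)$ is independent of $X$. Then $P_{ij}=\langle a_i,a_j\rangle$. We call $c_j:=|a_j|^2$ the leverage of $X_j$. If $\Sigma$ is invertible, we also use the sequential leverages (compare [6])
$$s_j:=a_j^TV_{j-1}^{-1}a_j\ge c_j,\qquad V_j:=\Sigma+\sum_{i\le j}a_ia_i^T.$$

### 2.2 Notations and assumptions

We use the following notations.

1. $|\cdot|$ is the Euclidean norm of a vector or a tensor, and $\|\cdot\|_{op}$ is the operator norm.
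2. For a signed measure, $\pi(\phi)=\int\phi\,d\pi$ and $\|\pi\|=\sup_{|\phi|\le1}|\pi(\phi)|$. Thus $d_{TV}(\mu,\mu')=\|\mu-\mu'\|/2$.
3. $\gamma_s:=N(0,sI)$, in any dimension, and $\gamma:=\gamma_1$.
4. The Hermite tensors are defined by $e^{\langle z,y\rangle-|z|^2/2}=\sum_q\langle H_q(y),z^{\otimes q}\rangle/q!$.
5. We set
$$d_q:=\kappa_q(\nu')-\kappa_q(\nu),\quad T_q:=\sum_ja_j^{\otimes q},\quad S_q:=|T_q|^2=\sum_{i,j}P_{ij}^q,\quad \Delta^2:=\sum_{q=1}^md_q^2S_q.$$
6. The positive constants $C$ and $c$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\nu,\nu',m$, and on $K$ when (A3) is used.

The assumptions are as follows.

- **(A1)** $m\ge2$ is even, $\nu$ and $\nu'$ have positive variances and finite moments of order $2m$, and $d_m\neq0$.
- **(A2)** Each of $\nu$ and $\nu'$ dominates a positive multiple of Lebesgue measure on some interval.
- **(A3)** $\Sigma$ is invertible and, for some ordering of the $a_j$, $\sum_js_j^m\le KS_m$.

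Conditions (A2) and (A3) are alternatives. The first concerns only the laws and allows $\Sigma=0$. The second allows discrete laws, and holds with $K=\eta^{-m}$ if $\Sigma\succeq\eta I$. For laws with exponential moments, some even cumulant differs unless their characteristic functions have the same modulus.

## 3 Main results

### 3.1 Total variation distance

**Theorem 3.1.1.** *Under (A1),*
$$d_{TV}(\mu,\mu')\ge c\min\{1,\Delta\},\qquad 1-d_{TV}(\mu,\mu')\le C\Delta^{-2/m}.$$
*If (A2) or (A3) also holds, then $d_{TV}(\mu,\mu')\le C\Delta$.*

For Gaussian $\nu$ this is an analogue, in unbounded dimension, of the optimal fourth moment theorem on Wiener chaos [16]. In that case we also obtain the leading term. Put
$$Q(y):=\sum_{q=1}^{2m-1}\frac{d_q}{q!}\langle T_q,H_q(y)\rangle.$$

**Theorem 3.1.2.** *Let $\nu=N(0,1)$. Under (A1) and either (A2) or (A3),*
$$\|\mu'-(1+Q)\gamma\|\le C\Delta^2,\qquad\text{and hence}\qquad d_{TV}(\mu',\gamma)=\tfrac12\mathbf E|Q(Z)|+O(\Delta^2).$$

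**Remark.** The upper bound of Theorem 3.1.1 needs each kind of assumption.

1. *Smoothing.* If $\Sigma=0$, $\nu$ is Gaussian and $\nu'$ is discrete, the distance is $1$.
2. *An even cumulant.* Let $\nu$ be the centred exponential law and $\nu'$ its reflection. Take $k=1$ and $a_j\propto\sigma_jj$, with Prouhet's signs $\sigma_j=\pm1$ satisfying $\sum_{j\le2^{m+1}}\sigma_jj^q=0$ for $q\le m$. Then $\Delta=0$. However, $d_qT_q\ne0$ for large odd $q$, so $\mu\ne\mu'$.
3. *Moments.* Let $m=4$ and $\nu=N(0,1)$. Let $\nu'$ be symmetric, with unit variance, $\kappa_4\ne0$ and tails of order $x^{-s}$, where $4<s<8$. Take $k=n$ and $a_j=n^{-r/2}e_j$, with the standard basis $(e_j)$ and $1/4<r<2/s$. Then $\Delta\to0$. But $\max_j|Y_j|$ grows polynomially under $\mu'$, so the distance tends to $1$. Thus the exponent $2m=8$ cannot be lowered.

### 3.2 Equivalence and singularity

Now let $\nu$ and $\nu'$ be centred, and consider the infinite sequence
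$$Y_i=\sum_{j\ge1}B_{ij}X_j+G_i,\qquad i\ge1.$$
Here the rows of $B$ are square summable, and $(G_i)$ is an independent centred Gaussian sequence, possibly zero. Let $\mu,\mu'$ be the two laws on $\mathbf R^{\mathbf N}$. For $q\ge2$, the quantity $S_q$ computed from $(Y_1,\dots,Y_k)$ is non-decreasing in $k$, as shown in Section 6.6. We denote its limit by $S_q\in[0,\infty]$.

**Theorem 3.2.1.** *Assume (A1), and let $\nu,\nu'$ be centred with continuous, strictly positive densities. If $S_q<\infty$ for every $q\le m$ with $d_q\ne0$, then $\mu$ and $\mu'$ are equivalent. Otherwise they are mutually singular.*

**Remark.** If the variances differ, we may take $m=2$. The criterion is then the Hilbert–Schmidt condition $S_2<\infty$ of Feldman and Hájek, whatever the shapes of the two laws.

## 4 Examples

### 4.1 Case without noise

Let $\Sigma=0$, so that $P$ is an orthogonal projection of rank $k$. In a linear regression with hat matrix $P$ and errors $X_j$, the centred least squares estimator is an invertible linear image of $Y$. Huber [12] showed that, for non-Gaussian errors, all contrasts are asymptotically normal if and only if $c_*:=\max_jc_j\to0$. The next result gives the corresponding criterion for the whole vector.

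**Corollary 4.1.1.** *Let $\nu'$ have mean zero, unit variance, eight moments and $\kappa_4\ne0$, and let it satisfy (A2). For every orthogonal projection $P$,*
$$d_{TV}(\mu',\gamma)\asymp\min\Big\{1,\Big(\kappa_3^2\sum_{i,j}P_{ij}^3+\sum_{i,j}P_{ij}^4\Big)^{1/2}\Big\}.$$
*In particular,*
$$c\min\{1,k^2n^{-3/2}\}\le d_{TV}(\mu',\gamma)\le C(\kappa_3^2kc_*+kc_*^2)^{1/2}.$$

Compared with the total variation bound that follows from [4], the off-diagonal term disappears, and symmetric laws gain a further factor $c_*^{1/2}$. For local means over $k$ disjoint blocks of length $l$, we have exactly $S_q=kl^{2-q}$.

### 4.2 Case of large noise

Consider $Y_i=X_1+\dots+X_i+\tau Z_i$ for $1\le i\le n$.

**Corollary 4.2.1.** *Assume only (A1), and let $q$ be the smallest order with $d_q\ne0$. For $1\le\tau\le n$,*
$$d_{TV}(\mu,\mu')\asymp\min\{1,(n\tau^{1-q})^{1/2}\},$$
*and the distance tends to $1$ if $n\tau^{1-q}\to\infty$.*

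This is the order obtained from $n/\tau$ noiseless local means of $\tau$ steps each, which is the window used in pre-averaging [13]. The simple random walk merges with Brownian motion if and only if $\tau/n^{1/3}\to\infty$. For skewed steps satisfying (A1), the condition is $\tau/n^{1/2}\to\infty$.

## 5 Conclusion

Under (A1) and a smoothing condition, finitely many power sums of the entries of $P$ determine the distance between two linear images up to constants. For laws with continuous positive densities, they also decide equivalence in infinite dimension.

We have not treated pairs of laws whose even cumulants all agree; the remark in Section 3.1 shows that (2) can fail for them. We do not know whether (A2) can be weakened to the existence of an absolutely continuous component. Our bounds concern total variation, and do not imply bounds on relative entropy.

## 6 Proofs

The following notations are used only in this section.

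1. A *test function* is a smooth $\phi$ with $|\phi|\le1$ and bounded derivatives. Test functions suffice to compute $\|\cdot\|$.
2. $\partial_a$ is the derivative in the direction $a$, and
$$\mathcal D:=\sum_{q=1}^{2m-1}\frac{d_q}{q!}\sum_j\partial_{a_j}^q=\sum_{q=1}^{2m-1}\frac{d_q}{q!}\langle T_q,\nabla^q\rangle .$$

### 6.1 Basic evaluations

Since $|P_{ij}|\le1$ and $m$ is even, $S_q\le S_m$ for $q\ge m$. Therefore
$$\sum_jc_j^m\le S_m\le C\Delta^2,\qquad\sum_{q<2m}|d_q||T_q|\le C\Delta. \tag{4}$$

For a symmetric tensor $T$ of order $q$, Gaussian integration by parts gives
$$\mathbf E\langle T,\nabla^q\phi(y+Z)\rangle=\mathbf E[\phi(y+Z)\langle T,H_q(Z)\rangle],\qquad \mathbf E\langle T,H_q(Z)\rangle^2=q!|T|^2.$$
Consequently, for measurable $|\phi|\le1$ and $\delta>0$,
$$\|\mathcal D(\phi*\gamma_\delta)\|_\infty\le C(\delta)\Delta. \tag{5}$$
Similarly, if $U$ has an independent summand with law $N(0,\Gamma)$, then every test function satisfies
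$$|\mathbf E\,\partial_a^q\phi(y+U)|\le\sqrt{q!}\,(a^T\Gamma^{-1}a)^{q/2}. \tag{6}$$
Finally, if two laws $\sigma,\sigma'$ on $\mathbf R$ share their moments of order less than $2m$, Taylor's theorem gives
$$|\sigma(g)-\sigma'(g)|\le\|g^{(2m)}\|_\infty\int x^{2m}\,d(\sigma+\sigma'). \tag{7}$$

**Lemma 6.1.1.** *Let $V_0$ be any positive definite matrix, $V_j=V_0+\sum_{i\le j}a_ia_i^T$ and $s_j=a_j^TV_{j-1}^{-1}a_j$. Let $\eta_j$ be independent and centred with $|\eta_j|\le1$, and put $M_j=\sum_{i\le j}\eta_ia_ia_i^T$. For $u>0$,*
$$\mathbf P\Big(\max_j\|V_j^{-1/2}M_jV_j^{-1/2}\|_{op}\ge u\Big)\le C(m)u^{-2m}\sum_js_j^{m+1}.$$

*Proof.* Let $\Phi_j=\operatorname{tr}(V_j^{-1}M_j)^{2m}\ge0$. Fix $j$, and write
$$N=V_{j-1}^{-1/2}M_{j-1}V_{j-1}^{-1/2},\qquad V_{j-1}^{-1/2}a_j=\sqrt{s_j}\,e,\quad |e|=1,\qquad \sigma=\frac{s_j}{1+s_j}.$$
Then $\|N\|_{op}\le1$, and $V_j^{-1}M_j$ is similar to
$$(I+s_jee^T)^{-1}(N+\eta_js_jee^T)=N+\sigma ee^T(\eta_jI-N).$$
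Put $x=\langle e,N^{2m}e\rangle^{1/2m}\le1$ and expand $\Phi_j$ in powers of $\sigma$. The constant term is $\Phi_{j-1}$. The linear term has conditional mean $-2m\sigma x^{2m}$.

A term of order $r\ge2$ is $\sigma^r$ times a product of $r$ factors $\langle e,(\eta_jI-N)N^{l_i}e\rangle$ with $\sum_il_i=2m-r$. By Jensen's inequality it is at most $2^r\sigma^rx^{2m-r}$ in absolute value. Hence
$$\mathbf E[\Phi_j-\Phi_{j-1}\mid\eta_1,\dots,\eta_{j-1}]\le\sigma\Big(-2mx^{2m}+C\sum_{r=2}^{2m}\sigma^{r-1}x^{2m-r}\Big).$$
Young's inequality gives $C\sigma^{r-1}x^{2m-r}\le x^{2m}+C'\sigma^m$, because $2m(r-1)/r\ge m$. The right-hand side is therefore at most $C''s_j^{m+1}$. Thus $\Phi_j+C''\sum_{i>j}s_i^{m+1}$ is a non-negative supermartingale, and its maximal inequality proves the claim. ∎

### 6.2 Reduction to non-degenerate noise

The next lemma combines the splitting method of [3] with moment matching by a law having a Gaussian component, as in [21].

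**Lemma 6.2.1.** *Assume (A1) and (A2). For every sufficiently small $\delta_0>0$ there is a finitely supported law $\nu^\circ$ of positive variance with the following property. If $X^\circ\sim\nu^\circ$ and $Z_1\sim N(0,1)$ are independent, the law $\tilde\nu$ of $\sqrt{1-\delta_0}X^\circ+\sqrt{\delta_0}Z_1$ has the same moments of order less than $2m$ as $\nu$. Moreover, the corresponding law $\tilde\mu$ of (3) satisfies*
$$\|\mu-\tilde\mu\|\le C(\delta_0)\sum_jc_j^m.$$
*The same holds for $\nu'$.*

*Proof.* **(Step 1):** On polynomials of degree at most $2m$, define $\ell(f)=\nu(e^{-\delta_0\partial^2/2}f)$. Since $\nu$ has infinite support, for small $\delta_0$ we have $\ell(f^2)>0$ for every non-zero $f$ of degree at most $m$. Gauss quadrature then gives a probability measure with $m$ atoms which represents $\ell$ in degrees less than $2m$. Its dilation by $(1-\delta_0)^{-1/2}$ is $\nu^\circ$.

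**(Step 2):** The law $\tilde\nu$ has a continuous positive density. Hence there are $p\in(0,1)$ and a probability density $\beta$, with $\sqrt\beta$ smooth and compactly supported, such that
$$\nu=p\beta+(1-p)\omega,\qquad\tilde\nu=p\beta+(1-p)\tilde\omega$$
for probability measures $\omega,\tilde\omega$. These two measures share their moments of order less than $2m$.

Realise both mixtures with the same i.i.d. Bernoulli($p$) marks $\epsilon_j$, where $\epsilon_j=1$ selects $\beta$. By (3) and Lemma 6.1.1 with $V_0=I$,
$$\Gamma:=\Sigma+\sum_j\epsilon_ja_ja_j^T\succeq pI+\sum_j(\epsilon_j-p)a_ja_j^T\succeq\frac p2I$$
outside an event of probability at most $C\sum_jc_j^{m+1}$. Fix marks for which this bound holds.

The noise and the marked terms of (3) add up to $F\xi$. Here $FF^T=\Gamma$, and $\xi$ has a product density $f$ whose factors are $\beta$ or standard normal. For $a\in\mathbf R^k$ put $w=F^T\Gamma^{-1}a$, so that $Fw=a$ and $|w|^2\le2|a|^2/p$. Integration by parts and Leibniz's rule give
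$$|\mathbf E\,\partial_a^{2m}\phi(y+F\xi)|\le\|\partial_w^{2m}f\|_1\le\sum_{r=0}^{2m}\binom{2m}{r}\|\partial_w^r\sqrt f\|_2\,\|\partial_w^{2m-r}\sqrt f\|_2.$$
By Plancherel's theorem, $\|\partial_w^r\sqrt f\|_2^2=\mathbf E\langle w,\Xi\rangle^{2r}$, where $\Xi$ has independent symmetric components with uniformly bounded moments of each order. The Marcinkiewicz–Zygmund inequality bounds this by $C|w|^{2r}$. Hence the last display is at most $C|a|^{2m}$.

Now replace $\omega$ by $\tilde\omega$ in the unmarked coordinates, one at a time. By (7), coordinate $j$ costs at most $Cc_j^m$. Summing, and adding the probability of the exceptional marks, proves the lemma. ∎

### 6.3 Interpolation of cumulants

**Proposition 6.3.1.** *Assume (A1) and either (A2) or (A3). There is a constant $\Delta_0>0$ such that, if $\Delta\le\Delta_0$, some measure $\pi$ of mass at most one satisfies*
$$\|\pi-\mu\|\le C\Delta^2,\qquad|\pi(\mathcal D\phi)|\le C\Delta,\qquad|\mu'(\phi)-\mu(\phi)-\pi(\mathcal D\phi)|\le C\Delta^2$$
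*for all test functions $\phi$. If $\nu=N(0,1)$, then $\pi$ is a multiple of $\gamma$.*

*Proof.* Under (A2), apply Lemma 6.2.1 to both laws with the same $\delta_0$; if $\nu=N(0,1)$, simply take $\nu^\circ=\nu$. Pass to the laws $\nu^\circ,\nu'^\circ$, the vectors $\sqrt{1-\delta_0}\,a_j$ and the noise covariance $\Sigma+\delta_0\sum_ja_ja_j^T\succeq\delta_0I$.

This changes $\mu$ and $\mu'$ by $O(\Delta^2)$. It preserves (3) and all tensors $d_qT_q$ with $q<2m$, hence also $\Delta$ and $\mathcal D$. We may therefore assume (A3), so that $\sum_js_j^m\le C\Delta^2$.

**(Step 1): A family of one-dimensional laws.** For $t\in[0,1]$ put $\kappa_q(t)=\kappa_q(\nu)+td_q$. Let $\delta=\min\{1,\kappa_2(0),\kappa_2(1)\}/8$. Define polynomials $e_r(t)$ by
$$\exp\Big(\sum_{q=3}^{2m-1}\frac{\kappa_q(t)z^q}{q!}\Big)=1+\sum_{r=3}^{2m-1}\frac{e_r(t)z^r}{r!}+O(z^{2m}).$$
Choose bounded functions $\psi_r$ on $\mathbf R$ with $\int\psi_rH_l\,d\gamma=1_{\{r=l\}}$ for $0\le r,l<2m$. Suitable polynomials restricted to $[-1,1]$ will do; such perturbations are familiar from lower bound constructions, for instance [8]. For $L>1$ set
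$$\theta=L^{-5/4},\qquad h_t(x)=\sum_{r=3}^{2m-1}\frac{e_r(t)}{\theta L^{r/2}}\,\psi_r(x/\sqrt L).$$
Both $\sup_{t,x}|h_t(x)|$ and $\theta L$ are $O(L^{-1/4})$. Fix a constant $L$ such that $|h_t|\le1$ and $\theta L\le\delta$. Then $(1+h_t)\gamma_L$ is a probability measure. With $N_t=N(\kappa_1(t),\kappa_2(t))$, define
$$\sigma_t^0=N_t*\gamma_L,\qquad\sigma_t^1=N_t*\big((1+h_t)\gamma_L\big),\qquad\sigma_t=(1-\theta)\sigma_t^0+\theta\sigma_t^1.$$

The generating function of the Hermite polynomials shows that $(1+\theta h_t)\gamma_L$ has moment generating function
$$e^{Lz^2/2}\Big(1+\sum_{r=3}^{2m-1}\frac{e_r(t)z^r}{r!}+O(z^{2m})\Big).$$
Hence the cumulants of $\sigma_t$ of order $q<2m$ equal $\kappa_q(t)$, except that its variance is $\kappa_2(t)+L$. In particular, $\sigma_0$ and $\nu*\gamma_L$ share their moments of order less than $2m$, and so do $\sigma_1$ and $\nu'*\gamma_L$.

For either family $\rho_t=\sigma_t$ or $\rho_t=\sigma^1_t$, and any smooth $g$ with bounded derivatives,
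$$\frac d{dt}\rho_t(g)=\sum_{q=1}^{2m-1}\frac{\partial_t\kappa_q(\rho_t)}{q!}\,\rho_t(g^{(q)})+O(\|g^{(2m)}\|_\infty). \tag{8}$$
Indeed, for polynomials of degree less than $2m$ the identity holds without remainder, by differentiating the moment generating function in $t$. For general $g$, subtract its Taylor polynomial at $0$. The remainder is controlled because the density of $\rho_t$ and its $t$-derivative have uniformly Gaussian tails.

**(Step 2): The interpolating measures.** Choose $\Delta_0\le1$ so small that $Ls_j\le\delta$ for all $j$. Let $\epsilon_j$ be i.i.d. Bernoulli($\theta$) marks, and put
$$\lambda(\epsilon)=L\Big\|\sum_j\epsilon_ja_ja_j^T\Big\|_{op},\qquad\chi(\epsilon)=\min\Big\{1,\frac{(4\delta-\lambda(\epsilon))_+}{2\delta}\Big\}.$$
Let $E_j$ be the event that $L\sum_{i\le l}\epsilon_ia_ia_i^T\preceq2\delta V_l$ for all $l\le j$. Apply Lemma 6.1.1 with $V_0=\Sigma$, $\eta_j=\epsilon_j-\theta$ and $u=\delta/L$. Since $\theta L\le\delta$ and $V_n=I$, we obtain
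$$\mathbf P(\chi<1)\le\mathbf P(E_n^c)\le C\Delta^2. \tag{9}$$

The matrix
$$\Gamma_t=\Sigma+\sum_j(\kappa_2(t)-L\epsilon_j)a_ja_j^T$$
satisfies $\Gamma_t\succeq(8\delta-\lambda)I$, and thus $\Gamma_t\succeq4\delta I$ when $\chi>0$. On that event define
$$Y_t=\sum_j(\kappa_1(t)+\epsilon_j\zeta_j)a_j+N(0,\Gamma_t-\delta I),$$
where $\zeta_j\sim(1+h_t)\gamma_L$. Here and below, all summands are independent given the marks. Set
$$\pi_t^\circ(\phi)=\mathbf E[\chi(\epsilon)\phi(Y_t)],\qquad\pi_t=\pi_t^\circ*\gamma_\delta.$$

**(Step 3): The end points.** We claim that
$$\|\pi_0-\mu\|+\|\pi_1-\mu'\|\le C\Delta^2. \tag{10}$$
It suffices to treat $t=0$. Put $\Gamma^j=\Sigma+\sum_{i\le j}(\kappa_2(0)-L\epsilon_i)a_ia_i^T$ and
$$Y^j=\sum_{i\le j}(\kappa_1(0)+\epsilon_i\zeta_i)a_i+N(0,\Gamma^j)+\sum_{i>j}X_ia_i,\qquad X_i\sim\nu.$$
Then $Y^0\sim\mu$. On $E_{j-1}$ we have
$$\Gamma^{j-1}-La_ja_j^T\succeq(8\delta-2\delta-Ls_j)V_{j-1}\succeq5\delta V_{j-1},$$
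so both $Y^{j-1}$ and $Y^j$ are well defined there.

Condition on $\epsilon_1,\dots,\epsilon_{j-1}$ in $E_{j-1}$. In law, both vectors have the form $U+xa_j$ with the same $U$, which contains an independent summand $N(0,\Gamma^{j-1}-La_ja_j^T)$. The independent scalar $x$ has law $\nu*\gamma_L$ for $Y^{j-1}$, and law $\sigma_0$ for $Y^j$. By (6) and (7),
$$\big|\mathbf E[1_{E_{j-1}}\phi(Y^{j-1})]-\mathbf E[1_{E_j}\phi(Y^j)]\big|\le Cs_j^m+\mathbf P(E_{j-1}\setminus E_j).$$
Moreover, $\chi=1$ on $E_n$, so $|\mathbf E[1_{E_n}\phi(Y^n)]-\pi_0(\phi)|\le\mathbf P(E_n^c)$. Summing over $j$ and using (9) proves (10).

**(Step 4): The derivative.** We claim that
$$\Big|\frac d{dt}\pi_t^\circ(\phi)-\pi_t^\circ(\mathcal D\phi)\Big|\le C\Delta^2. \tag{11}$$
Give each coordinate $j$ its own time variable. The resulting expression is continuously differentiable in these variables, and the derivative in $t$ is the sum of the $n$ partial derivatives.

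Fix $j$ and the other marks. Let $\chi_0\ge\chi_1$ be the values of $\chi$ for $\epsilon_j=0$ and $\epsilon_j=1$. There is no contribution if $\chi_0=0$. Otherwise
$$\Sigma+\sum_{i\ne j}(\kappa_2(t)-L\epsilon_i)a_ia_i^T-La_ja_j^T-\delta I\succeq\big(8\delta-4\delta-2Lc_j-\delta\big)I\succeq\delta I.$$
Let $U$ be the sum of a centred Gaussian vector with this covariance and of $\sum_{i\ne j}(\kappa_1(t)+\epsilon_i\zeta_i)a_i$. Put $g(x)=\mathbf E\phi(U+xa_j)$. This function does not involve the $j$-th time variable, and (6) gives $\|g^{(q)}\|_\infty\le Cc_j^{q/2}$ for $q\le2m$.

Averaging $\chi\phi(Y_t)$ over coordinate $j$ gives $I_t(g)$, where
$$I_t(g):=(1-\theta)\chi_0\sigma_t^0(g)+\theta\chi_1\sigma_t^1(g)=\chi_0\sigma_t(g)-\theta(\chi_0-\chi_1)\sigma_t^1(g).$$
Apply (8) to both terms on the right, and recall that $\partial_t\kappa_q(\sigma_t)=d_q$. The $j$-th partial derivative is then
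$$\sum_{q=1}^{2m-1}\frac{d_q}{q!}I_t(g^{(q)})+O\big(c_j^m+\theta(\chi_0-\chi_1)\big).$$
The mean of $I_t(g^{(q)})$ over the other marks is $\pi_t^\circ(\partial_{a_j}^q\phi)$. Summing over $j$ produces $\pi_t^\circ(\mathcal D\phi)$, with an error at most
$$C\sum_jc_j^m+C\,\mathbf E\sum_j\epsilon_j\big(\chi(\epsilon^{(j)})-\chi(\epsilon)\big),$$
where $\epsilon^{(j)}$ is $\epsilon$ with its $j$-th mark set to zero.

The inner sum vanishes when $\chi(\epsilon)=1$. In general, let $e$ be a top unit eigenvector of $\sum_j\epsilon_ja_ja_j^T$. Then $\lambda(\epsilon)-\lambda(\epsilon^{(j)})\le L\langle a_j,e\rangle^2$ and $\sum_j\langle a_j,e\rangle^2\le1$, so the inner sum is at most $L/(2\delta)$. Now (4) and (9) give (11).

**(Step 5): Conclusion.** Since $\Gamma_t-\delta I\succeq\delta I$, the measure $\pi_t^\circ$ is the convolution of $\gamma_\delta$ with a measure of mass at most one. Thus (5) gives $|\pi_t^\circ(\mathcal D\phi)|\le C\Delta$, and the same holds for $\pi_t$. Integrating (11), we get $\|\pi_t^\circ-\pi_0^\circ\|\le C\Delta$.

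Apply (11) to $\phi*\gamma_\delta$ and use (5) once more:
$$\pi_1(\phi)-\pi_0(\phi)=\int_0^1\pi_t^\circ\big(\mathcal D(\phi*\gamma_\delta)\big)\,dt+O(\Delta^2)=\pi_0(\mathcal D\phi)+O(\Delta^2).$$
Together with (10), this proves the three estimates for $\pi=\pi_0$. If $\nu=N(0,1)$, then $h_0=0$, and hence $\pi_0=(\mathbf E\chi)\gamma$. ∎

### 6.4 Evaluations for Appell polynomials

Let $U=F\xi$, where $\|F\|_{op}\le2$ and $\xi$ has independent components, each with law $\nu$, $\nu'$ or $N(0,1)$. The Appell tensors of $U$ (see [2] for Appell polynomials) are the symmetric tensors defined by
$$\sum_q\frac{\langle W_q(y),z^{\otimes q}\rangle}{q!}=\frac{e^{\langle z,y\rangle}}{\mathbf Ee^{\langle z,U\rangle}}.$$
This is an identity of formal power series up to degree $m$.

**Lemma 6.4.1.** *For $1\le q\le m$ and every tensor $T$ of order $q$, we have $\mathbf EW_q(U)=0$ and $\mathbf E\langle T,W_q(U)\rangle^2\le C|T|^2$.*

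*Proof.* The first claim follows by taking expectations in the definition. The generating function at $y=U$ factorises over the components of $\xi$. Hence
$$\langle T,W_q(U)\rangle=\sum_{i_1,\dots,i_q}\tilde T_{i_1\dots i_q}\prod_iw_{i,\alpha_i}(\xi_i),\qquad\tilde T=(F^T)^{\otimes q}T.$$
Here $\alpha_i$ is the multiplicity of $i$ in $(i_1,\dots,i_q)$, and $w_{i,r}$ is the $r$-th Appell polynomial of $\xi_i$, which is centred for $r\ge1$. Two products are orthogonal unless their index sets $\{i_1,\dots,i_q\}$ coincide. Each index set comes from at most $q^q$ tuples, and the products have bounded second moments. Since $|\tilde T|\le2^q|T|$, the bound follows. ∎

**Lemma 6.4.2.** *Under (A1), $1-d_{TV}(\mu,\mu')\le C\Delta^{-2/m}$. Moreover, for every $\Delta_1>0$, we have $d_{TV}(\mu,\mu')\ge c(\Delta_1)>0$ whenever $\Delta\ge\Delta_1$.*

*Proof.* Assume $\Delta>0$. Let $W_q,W_q'$ be the Appell tensors of $\mu,\mu'$. Define symmetric tensors $R_r$, up to degree $m$, by
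$$\exp\Big(\sum_q\frac{d_q\langle T_q,z^{\otimes q}\rangle}{q!}\Big)=\sum_r\frac{\langle R_r,z^{\otimes r}\rangle}{r!}.$$
Then $W_q$ is the symmetrisation of $\sum_{r\le q}\binom qrR_r\otimes W'_{q-r}$. Put $b=\max_{1\le r\le m}|R_r|^{1/r}$. Taking the formal logarithm gives $|d_r||T_r|\le Cb^r$ for $r\le m$, and so
$$\Delta\le C\max\{b,b^m\}.$$

Let $q$ attain the maximum defining $b$, and let $f=\langle R_q,W_q\rangle/|R_q|$. By Lemma 6.4.1, under $\mu$ the function $f$ has mean $0$ and standard deviation $s\le C$. Under $\mu'$ it has mean $g=b^q$ and standard deviation $s'\le C\max\{1,b\}^{q-1}$. The Cauchy–Schwarz inequality gives
$$g^2=\Big(\int(f-g/2)\,d(\mu'-\mu)\Big)^2\le\|\mu'-\mu\|\,(s^2+s'^2+g^2/2).$$
Therefore $d_{TV}(\mu,\mu')\ge g^2/(g^2+2s^2+2s'^2)$. This is at least $b^2/(b^2+C)$ if $b\ge1$, and at least $cb^{2m}$ if $b<1$. Both claims follow. ∎

### 6.5 Proofs of results in Section 3.1

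*Proof of Theorem 3.1.1.* The upper bound follows from Proposition 6.3.1 if $\Delta\le\Delta_0$, and is trivial otherwise. By Lemma 6.4.2, it remains to prove the lower bound for sufficiently small $\Delta$.

Replace $Y$ by $(Y+Z')/\sqrt2$ with an independent $Z'\sim\gamma$. This does not increase the distance, and it changes $\Delta$ by a bounded factor. The new model satisfies (A3) with $K=2^m$, so we may assume (A3).

Let $Y\sim\mu$ and $Z\sim\gamma$ be independent, and put $u=\mathbf E[Q(Z)\mid Y+Z]$. Write $\operatorname{sign}u=\phi_1(Y+Z)$ and take $\phi=\phi_1*\gamma$. Integration by parts gives $\mu(\mathcal D\phi)=\mathbf E|u|$. By (5) and Proposition 6.3.1,
$$\|\mu'-\mu\|\ge\mathbf E|u|-C\Delta^2. \tag{12}$$

Gaussian hypercontractivity states that a polynomial of degree $r$ in $Z$ has $L^4$ norm at most $3^{r/2}$ times its $L^2$ norm. With (4), this gives $\|u\|_4\le\|Q(Z)\|_4\le C\Delta$.

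For $q\le m$, let $f=\langle T_q,W_q\rangle$, where $W_q$ now denotes the Appell tensor of $Y+Z$. By the generating function, $\mathbf E\nabla^rf(Y+Z)$ equals $q!T_q$ for $r=q$ and vanishes for all other $r$. Consequently
$$\mathbf E[uf(Y+Z)]=\mathbf E[Q(Z)f(Y+Z)]=\mathbf E[\mathcal Df(Y+Z)]=d_qS_q.$$
Lemma 6.4.1 yields $\|u\|_2\ge c|d_q|S_q^{1/2}$ for each $q\le m$, and so $\|u\|_2\ge c\Delta$. For $\Delta>0$, Hölder's inequality gives $\mathbf E|u|\ge\|u\|_2^3/\|u\|_4^2\ge c\Delta$. Now (12) completes the proof. ∎

*Proof of Theorem 3.1.2.* Here $\mu=\gamma$, $\gamma(\mathcal D\phi)=\gamma(Q\phi)$ and $\mathbf E|Q(Z)|\le C\Delta$. If $\Delta\le\Delta_0$, Proposition 6.3.1 applies with $\pi=(1-O(\Delta^2))\gamma$ and gives the claim. If $\Delta>\Delta_0$, the norm in question is at most $2+C\Delta\le C'\Delta^2$. ∎

### 6.6 Proof of the result in Section 3.2

*Proof of Theorem 3.2.1.* **(Step 1): Normalisation.** Apply the Gram–Schmidt procedure to $Y_1,Y_2,\dots$ for the inner product $\sum_jB_{ij}B_{lj}+\mathbf EG_iG_l$. Discard combinations of norm zero, which vanish almost surely under both laws. We may then assume that $Y=\sum_jX_ja_j+G$ coordinatewise, with $a_j\in\ell^2$ and
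$$\sum_j\langle a_j,e\rangle^2+\mathbf E\langle e,G\rangle^2=|e|^2$$
for all finitely supported $e$.

For $q\ge2$, the array $T_q=\sum_ja_j^{\otimes q}$ converges absolutely entry by entry. The value of $S_q$ for the first $k$ coordinates is the sum of squares of the entries with indices at most $k$. It is therefore non-decreasing in $k$, with limit $|T_q|^2$.

The finite-dimensional results that we need extend to $n=\infty$. Lemmas 6.4.1 and 6.4.2 extend because the series converge in $L^{2m}$. For the upper bound of Theorem 3.1.1, replace $\sum_{j>n}X_ja_j$ by a Gaussian vector with covariance $\sum_{j>n}a_ja_j^T$. Then let $n\to\infty$, and use the lower semicontinuity of total variation under weak convergence.

**(Step 2): Singularity.** Suppose that $d_q\ne0$ and $S_q=\infty$ for some $q\le m$. By Lemma 6.4.2, the distance between the laws of the first $k$ coordinates tends to $1$. Hence $\mu\perp\mu'$.

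**(Step 3): Equivalence.** Otherwise, let $E$ be a Borel set with $\mu(E)=0$. For $J\ge1$ define
$$E_J=\Big\{y:\ \operatorname{Leb}\Big\{x\in\mathbf R^J:y+\sum_{j\le J}x_ja_j\in E\Big\}>0\Big\}.$$
This Borel set is invariant under translations by $\mathcal H_J=\operatorname{span}(a_1,\dots,a_J)$. Both $\nu$ and $\nu'$ are equivalent to Lebesgue measure. Conditioning on $G$ and $(X_j)_{j>J}$ therefore gives
$$\mu(E_J)=0,\qquad\mu'(E)\le\mu'(E_J).$$

There is a linear projection $\ell$ onto $\mathcal H_J$ which depends on finitely many coordinates, and $1_{E_J}(y)=1_{E_J}(y-\ell(y))$. Thus $E_J$ is measurable with respect to the functionals $\langle e,y\rangle$, where $e$ is finitely supported and orthogonal to $\mathcal H_J$.

Let $\Pi_J$ be the orthogonal projection of $\ell^2$ onto $\mathcal H_J^\perp$. Every finite orthonormal family of such vectors $e$ defines a model of the form (3). For each $q\le m$ with $d_q\ne0$, its tensor of order $q$ has norm at most $|\Pi_J^{\otimes q}T_q|$. Apply Theorem 3.1.1 and take the supremum over these families:
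$$\mu'(E)\le\mu'(E_J)-\mu(E_J)\le C\sum_{q\le m,\ d_q\ne0}|\Pi_J^{\otimes q}T_q|.$$

The projections $\Pi_J$ converge strongly to a projection which annihilates every $a_j$. Each $T_q$ in the sum has finite norm, so the right-hand side tends to zero. Hence $\mu'(E)=0$. Exchanging $\nu$ and $\nu'$ completes the proof. ∎

### 6.7 Proofs of results in Section 4

*Proof of Corollary 4.1.1.* Apply Theorem 3.1.1 with $\nu=N(0,1)$ and $m=4$. Since $\sum_jc_j=k$, we have $S_4\ge\sum_jc_j^4\ge k^4/n^3$. Since $|P_{ij}|\le c_*$ and $\sum_{i,j}P_{ij}^2=k$, we have $S_q\le kc_*^{q-2}$ for $q=3,4$. ∎

*Proof of Corollary 4.2.1.* Here $B$ is the lower triangular matrix of ones. With $D=B^{-1}$, we have $P=(I+\tau^2DD^T)^{-1}$. The matrix $I+\tau^2DD^T$ has non-positive off-diagonal entries and row sums at least one. Hence $P_{ij}\ge0$, $\sum_jP_{ij}\le1$ and $S_1\le n$.

Order the columns $b_j$ of $B$ from $j=n$ down to $j=1$. For $z\in\mathbf R^n$, put $w_j=\langle b_j,z\rangle=\sum_{l\ge j}z_l$ and $w_{n+1}=0$. Then
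$$w_j^2=\sum_{l\ge j}(z_l^2+2z_lw_{l+1})\le\frac2\tau\Big(\tau^2|z|^2+\sum_{i>j}w_i^2\Big).$$
Sequential leverages are invariant under the normalisation of Section 2.1, so this inequality says that $s_j\le2/\tau$. It follows that $P_{ij}\le2/\tau$ and $S_r\le n(2/\tau)^{r-1}$.

The eigenvalues of $DD^T$ are
$$4\sin^2\frac{(2l-1)\pi}{4n+2}\le\frac{\pi^2l^2}{n^2},\qquad l=1,\dots,n.$$
Thus at least $\lfloor n/\tau\rfloor$ eigenvalues of $P$ are no smaller than $(1+\pi^2)^{-1}$, and $S_2\ge cn/\tau$. This gives $S_1\ge\tau S_2/2\ge cn$. For $2\le r\le m$, Hölder's inequality gives
$$S_r\ge S_2^{r-1}/S_1^{r-2}\ge cn\tau^{1-r}.$$

We conclude that $S_r\asymp n\tau^{1-r}$ for $1\le r\le m$, and so $\Delta^2\asymp n\tau^{1-q}$. Finally, $\sum_js_j^m\le n(2/\tau)^m\le C(m)S_m$. Hence (A3) holds, and Theorem 3.1.1 applies. ∎
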